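\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{An elliptic Hodge theory for non-local differential complexes}
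\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-local Hodge Laplacians with discrete spectrum in all degrees on arbitrary compact Ahlfors regular metric spaces. They act on Alexander-Spanier cochains, weighted by products of a fractional kernel along minimal spanning trees. We prove two-sided Weyl estimates and identify the harmonic cochains with the cohomology of arbitrarily fine covers. If the space is linearly locally contractible, a version without scale parameter yields a Hodge theorem for the cohomology of the space itself. For this version and kernels of small order we prove that harmonic cochains and solutions of the Poisson equation are H\"older continuous, in every degree. The weights of Hinz and Kommer lead to our operators in degrees zero and one; in higher degrees we show that they never give a compact resolvent.
\end{abstract}

\maketitle
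\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the ellipticity of non-local differential complexes on metric measure spaces, and in particular on fractals.

On a closed Riemannian manifold the Hodge Laplacian has discrete spectrum, its kernel is the real cohomology, and the solutions of its Poisson equation are regular. Parts of this theory extend to Lipschitz manifolds, \cite{Teleman}, to conical singularities, \cite{Cheeger}, and to Alexandrov and RCD spaces, \cite{Gigli, Lott}. All these extensions rest on cotangent spaces. On fractals Hodge theory has been developed mainly for one-forms, \cite{HT15, IRT}, and the exterior derivative of one-forms may fail to be closable, \cite{HT18}.

Bartholdi, Schick, Smale and Smale, \cite{BSSS}, proposed a Hodge theory for metric spaces in which $p$-forms are replaced by antisymmetric functions of $p+1$ points; see also \cite{Genton, Pansu, SS}. They asked when the resulting cohomology is the classical one, and they posed the \emph{Poisson regularity problem}: Is $F$ continuous if its Laplacian is? For harmonic $F$ they obtained answers in degrees zero and one. Their Laplacians are bounded, so they cannot have compact resolvent on a space of infinite dimension.

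Hinz and Kommer, \cite{HK}, introduced complexes with unbounded kernels. The model energy at order zero is
\begin{equation}\label{E:energy}
\int_X\int_X (f(x)-f(y))^2\varrho(x,y)^{-d-\alpha}\mu(dx)\mu(dy),
\end{equation}
with a $d$-regular measure $\mu$ and $0<\alpha<2$. Their aim was a theory that relates to (\ref{E:energy}) as de Rham theory relates to the Dirichlet integral and that is available on fractals. They obtained self-adjoint Laplacians and weak Hodge decompositions, recovered the de Rham cohomology of manifolds, and suggested to study Poisson regularity in this setting. Local limits of such energies were investigated in \cite{HK2, Kangasniemi, LWZ}. In degree zero Weyl estimates, \cite{GM}, and H\"older regularity, \cite{ChKu}, are known. For unbounded kernels in positive degrees we know of no earlier result of either kind, even on manifolds.

We pursue three objectives:
\begin{enumerate}
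\item[(a)] Discrete spectrum and eigenvalue estimates in all degrees, on every compact $d$-regular space.
\item[(b)] A Hodge theorem for the cohomology of the space itself, without charts, rectifiable curves or curvature bounds.
\item[(c)] Poisson regularity in all degrees.
\end{enumerate}

The first step is to change the weights. In \cite{HK} the weight of a tuple $(x_0,\dots,x_p)$ is built from products of the kernel along \emph{stars}. If a tuple consists of two close pairs far from each other, a star detects only one of the pairs. We show that because of this the Laplacians of \cite{HK} have essential spectrum in every degree $p\geq 2$, Theorem \ref{T:star}. We multiply along \emph{minimal spanning trees} instead. For at most three points this gives equivalent norms.

With tree weights objective (a) can be met, Theorem \ref{T:cover}. On the diagonal neighborhoods defined by suitable, arbitrarily fine covers, the Laplacian of degree $p$ has compact resolvent, its eigenvalues satisfy
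\begin{equation}\label{E:introWeyl}
\lambda_k\asymp k^{\frac{\alpha}{(p+1)d}}\quad\text{for large $k$},
\end{equation}
and its kernel is the $p$-th cohomology of the nerve.

Our main result, Theorem \ref{T:Hodge}, meets objective (b). We use all tuples and multiply the weight by the power $-s$ of their diameter. If $X$ is linearly locally contractible and $s$ is large, the resulting Laplacians $\LL_p^s$ again have compact resolvent and satisfy (\ref{E:introWeyl}), and
\[\ker\LL_{p+1}^s\cong\widetilde{H}^{p}(X;\RR).\]
This applies to Riemannian manifolds, but also to snowflakes, their products, and Heisenberg nilmanifolds. The shift in degree occurs because the weight forces cochains to vanish at the diagonal, and Alexander-Spanier cohomology is defined by dividing out such cochains.

Concerning (c) we prove that for small $\alpha$, on every compact $d$-regular space, $F$ is $\alpha$-H\"older continuous on all of $X^{p+1}$ whenever $\LL_p^sF$ is Lipschitz, Theorem \ref{T:Poisson}. For $s=0$ it suffices that $\LL_p^0F$ is bounded. In particular, the harmonic representatives in the Hodge theorem are then H\"older continuous. We do not obtain regularity for all $\alpha\in(0,2)$, and we do not treat the sharp metric cut-offs for which the problem was originally posed in \cite{BSSS}.

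Several of our tools adapt known ideas. Our parametrix is a version of barycentric subdivision in which barycenters are measures. The use of linear local contractibility follows \cite{Petersen, Semmes}. Proposition \ref{P:sewing} is an $L^2$-relative of the sewing lemma, \cite{FdLP, Gubinelli}, of which higher order versions appear in \cite{CS, CM, ST}. Weighted cochains at all scales are familiar from \cite{BP}. In Section \ref{S:Poisson} we write the Laplacian as a signed Schr\"odinger operator, as is done for discrete complexes in \cite{BK, Forman}. The new point there is that for tree weights and small $\alpha$ the potential is large and positive near the partial diagonals.

Sections \ref{S:prelim} and \ref{S:weights} introduce the notation and the complexes, and Section \ref{S:smoothing} the parametrix. Objectives (a), (b) and (c) are treated in Sections \ref{S:covers}, \ref{S:Hodge} and \ref{S:Poisson}. Section \ref{S:examples} lists examples.

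\section{Preliminaries}\label{S:prelim}

The following is assumed throughout.

\begin{assumption}
$(X,\varrho)$ is a compact metric space of diameter one, $d>0$, and $\mu$ is a Borel measure such that the open balls satisfy
\[c_\mu^{-1}r^d\leq\mu(B(x,r))\leq c_\mu r^d,\quad x\in X,\ 0<r\leq 2.\]
We fix $\alpha\in(0,2)$, set $\beta:=d+\alpha$ and write $dx$ for $\mu(dx)$.
\end{assumption}

For a tuple $\sigma=(x_0,\dots,x_p)$ let $|\sigma|$ be its diameter and $\sigma^{(k)}:=(x_0,\dots,x_k)$. We write $\sigma_i$ for $\sigma$ with $x_i$ deleted, $\sigma^{i\to y}$ for $\sigma$ with $x_i$ replaced by $y$, and $\sigma y$ for $\sigma$ with $y$ appended. The constants in $\lesssim$ and $\asymp$ may depend on the degree and on the fixed data, but never on cochains or on scale parameters. Summation over dyadic annuli gives
\begin{equation}\label{E:annuli}
\int_X\min\Big\{1,\frac{\dist(y,\sigma)}{r}\Big\}^2\dist(y,\sigma)^{-\beta}dy+\int_X(r+\dist(y,\sigma))^{-\beta}dy\lesssim r^{-\alpha}.
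\end{equation}
An \emph{$r$-net} is a maximal subset of $X$ with mutual distances at least $r$. It has $\lesssim(R/r)^d$ points in any ball of radius $R\geq r$.

A \emph{$p$-cochain} is an antisymmetric Borel function of $p+1$ points, up to null sets, and
\[\delta F(\sigma):=\sum_i(-1)^iF(\sigma_i).\]
We say that $F$ \emph{vanishes near the diagonal} if $F=0$ on $\{|\sigma|\leq t\}$ for some $t>0$. For $p=0$ this means $F=0$. As in \cite{HK}, linear combinations of antisymmetrized products $\Alt(f_0\otimes\dots\otimes f_p)$ of Lipschitz functions are called \emph{elementary}. Their coboundaries are elementary.

A \emph{chain} is an element of the exterior algebra over the finite signed measures on $X$. Let $\partial$ be the antiderivation with $\partial m=m(X)$ for measures $m$. We write $[x]$ for the point mass at $x$ and identify $\sigma$ with $[x_0]\wedge\dots\wedge[x_p]$. With $F(m_0\wedge\dots\wedge m_p):=\int F\,dm_0\cdots dm_p$ we have $\delta F(c)=F(\partial c)$. The factors of our chains will be point masses at entries of $\sigma$ or combinations of finitely many fixed measures with bounded densities. For integrable $F$ all resulting identities then hold for a.e.\ $\sigma$, by Fubini's theorem.

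We use three classical facts from topology. Two augmentation preserving chain maps with a common acyclic carrier are chain homotopic within this carrier, \cite[\S 13]{Munkres}. A finite simplicial complex, covered by subcomplexes whose nonempty intersections are contractible, is homotopy equivalent to the nerve of this cover, \cite[Theorem 10.6]{Bjorner}. The global sections of a fine resolution of the constant sheaf $\RR$ compute the \v{C}ech cohomology $H^\ast(X;\RR)$, \cite[Chapter 6]{Spanier}.

\section{Tree weights and Hilbert complexes}\label{S:weights}

\subsection{Weights}

For $r\geq 0$ let
\[w^r(x_0,\dots,x_p):=\max_{\mathcal{T}}\prod_{\{i,k\}\in\mathcal{T}}(r+\varrho(x_i,x_k))^{-\beta},\]
where $\mathcal{T}$ runs through the trees with vertex set $\{0,\dots,p\}$, and $w^r(x_0):=1$. The maximum is attained at a minimal spanning tree. Our basic weight is $w:=w^0\geq 1$.

\begin{lemma}\label{L:weight}
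For $\sigma\in X^{p+1}$ and $y\in X$,
\[w^r(\sigma)(r+\dist(y,\sigma))^{-\beta}\leq w^r(\sigma y)\leq 2^{p\beta}w^r(\sigma)(r+\dist(y,\sigma))^{-\beta}.\]
\end{lemma}

\begin{proof}
For the first inequality attach $y$ to a nearest entry of $\sigma$. For the second take an optimal tree for $\sigma y$, and let $z$ be closest to $y$ among the neighbors of $y$ in this tree. Delete the edge $\{y,z\}$ and replace each other edge $\{y,z'\}$ by $\{z,z'\}$. This gives a tree on $\sigma$, and $\varrho(z,z')\leq 2\varrho(y,z')$.
\end{proof}

We write $\|F\|^2:=\int F^2w\,d\sigma$, and $\|F\|_{\leq t}$ if the integral is restricted to $\{|\sigma|\leq t\}$. Let
\[\chi_t(\sigma):=\min\{1,(2-|\sigma|/t)_+\}.\]

\begin{lemma}\label{L:mult}
Let $\chi$ be a symmetric Borel function on tuples of all lengths with $0\leq\chi\leq 1$ and $|\chi(\sigma y)-\chi(\sigma)|\leq\dist(y,\sigma)/t$. Then
\[\|\delta(\chi F)-\chi\delta F\|\lesssim t^{-\alpha/2}\|F\|.\]
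For $\chi=\chi_t$ the norm on the right may be replaced by $\|F\|_{\leq 2t}$, and the cochain on the left vanishes on $\{|\sigma|\leq t\}$.
\end{lemma}

\begin{proof}
The cochain in question is $\sum_i(-1)^i(\chi(\sigma_i)-\chi(\sigma))F(\sigma_i)$. Square the $i$-th term, apply Lemma \ref{L:weight} and integrate over $x_i$ using (\ref{E:annuli}). For $\chi=\chi_t$ this term vanishes unless $|\sigma_i|<2t$ and $|\sigma|>t$.
\end{proof}

\subsection{Complexes and Laplacians}

We consider two types of Hilbert spaces.

Given a finite open cover $\cV$ of $X$, let $N_p(\cV):=\bigcup_{V\in\cV}V^{p+1}$. Let $\cH^p(\cV)$ be the space of $p$-cochains on $N_p(\cV)$ that are square integrable with respect to $w$. We extend them by zero when convenient.

Given $s>0$ and $p\geq 1$, let $\cH^p_s$ be the space of $p$-cochains on $X^{p+1}$ with
\[\|F\|_s^2:=\int F(\sigma)^2\,w(\sigma)\,|\sigma|^{-s}d\sigma<\infty.\]
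Since points have diameter zero, we set $\cH_s^0:=\{0\}$.

In both cases we give $\delta$ its maximal domain, denoted by $\cD^p(\cV)$ and $\cD^p_s$. Passing to a.e.\ convergent subsequences shows that $\delta$ is closed. It is densely defined by Proposition \ref{P:smoothing} and Remark \ref{R:dense} below. As scalar products we admit $\int FG\,\omega_p\,d\sigma$, where $\omega_p$ is \emph{any} symmetric Borel function comparable to $w$, respectively to $w|\sigma|^{-s}$. The Hodge Laplacians $\LL_p^{\cV}$ and $\LL_p^s$ are the self-adjoint operators $\delta\delta^\ast+\delta^\ast\delta$ in degree $p$. Their quadratic form $\mathbb{D}(F)$ is the sum of the squared norms of $\delta F$ and $\delta^\ast F$.

Let $n(\lambda)$ be the dimension of the spectral subspace of $\LL_p$ for $[0,\lambda]$. We say that $\LL_p$ satisfies the \emph{Weyl estimate} if
\begin{equation}\label{E:Weyl}
n(\lambda)\asymp\lambda^{(p+1)d/\alpha}\quad\text{for all large $\lambda$.}
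\end{equation}
In this case $\LL_p$ has compact resolvent and (\ref{E:introWeyl}) holds. By general theory, \cite{BL}, the ranges in the orthogonal decomposition
\[\cH^p=\ker\LL_p\oplus\im\delta\oplus\im\delta^\ast\]
are then closed, and $\ker\LL_p$ is isomorphic to the $p$-th cohomology of $(\cD^\ast,\delta)$. One half of (\ref{E:Weyl}) is easy.

\begin{lemma}\label{L:lower}
For $\LL_p^{\cV}$, $p\geq 0$, and for $\LL_p^s$, $p\geq 1$, we have $n(\lambda)\gtrsim\lambda^{(p+1)d/\alpha}$ for large $\lambda$.
\end{lemma}

\begin{proof}
Fix balls $U_0,\dots,U_p$ of positive mutual distances, contained in a single $V\in\cV$ in the first case. For small $r$ choose $\gtrsim r^{-d}$ points $a$ of mutual distance at least $2r$ in the concentric half of $U_i$, and let $E_i$ be the span of the functions $(1-\varrho(a,\cdot)/r)_+$. At each point at most one of them is nonzero. Each has squared $L^2$-norm $\asymp r^d$ and, by (\ref{E:annuli}), energy (\ref{E:energy}) at most a constant times $r^{d-\alpha}$. Hence every $f\in E_i$ has energy $\lesssim r^{-\alpha}\int f^2dx$.

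For $g\in E_0\otimes\dots\otimes E_p$ let $G$ be the cochain that equals $g$ on $U:=U_0\times\dots\times U_p$ and vanishes outside the permuted copies of $U$. Up to permutations $\delta G$ lives on tuples $\sigma y$ with $\sigma\in U$. There $|\delta G|$ equals $|g(\sigma)-g(\sigma^{i\to y})|$ if $y\in U_i$, and $|g(\sigma)|$ if $y$ lies in no $U_i$. Lemma \ref{L:weight} gives $\|\delta G\|^2\lesssim r^{-\alpha}\|G\|^2$, and for $p\geq 1$ the factor $|\cdot|^{-s}$ is bounded on these tuples. Since $\omega_p$ is bounded on $U$ and $\omega_{p-1}$ is bounded below, $G$ is in the domain of $\delta^\ast$ and $\delta^\ast G$ has norm $\lesssim\|G\|$. So $\mathbb{D}(G)\lesssim r^{-\alpha}\|G\|^2$ on a space of dimension $\gtrsim r^{-(p+1)d}$.
\end{proof}

\section{Barycentric smoothing}\label{S:smoothing}

\subsection{An averaging inequality}

Let $0<r\leq 1$. We set $\theta_0:=1$ and
\[\theta_i(\sigma):=\min\{1,\dist(x_i,\sigma^{(i-1)})/r\},\quad i\geq 1.\]

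\begin{lemma}\label{L:average}
Let $p\geq 0$, $-1\leq k\leq p$, $n\geq 1$ and $A\geq 1$, and put $U(\sigma):=\{y:\dist(y,\sigma)\leq Ar\}$. For a Borel function $F$ on $X^{k+n+1}$ and $\sigma\in X^{p+1}$ let
\[M_{k,n}F(\sigma):=\theta_{k+1}(\sigma)\cdots\theta_p(\sigma)\,r^{-nd}\int_{U(\sigma)^n}|F(\sigma^{(k)}y)|\,dy,\]
where $\sigma^{(-1)}$ is empty. Then $\|M_{k,n}F\|^2\lesssim r^{(k+n-p)\alpha}\|F\|^2$, with a constant depending on $A$.
\end{lemma}

\begin{proof}
Fix $y=(y_1,\dots,y_n)$. For nonempty tuples $\tau$ Lemma \ref{L:weight} gives
\begin{equation}\label{E:g}
g(\tau):=\frac{w^r(\tau y)}{w^r(\tau)}\asymp\prod_{j=1}^n\big(r+\dist(y_j,\tau y_1\dots y_{j-1})\big)^{-\beta}.
\end{equation}
If $\dist(x,\tau)\leq r$, then $g(\tau x)\asymp g(\tau)$ by (\ref{E:g}). If $\dist(x,\tau)>r$, then
\[\dist(x,\tau)^{-\beta}g(\tau x)\asymp\frac{w^r(\tau xy)}{w^r(\tau)}\asymp g(\tau)(r+\dist(x,\tau y))^{-\beta}\]
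by Lemma \ref{L:weight} and the symmetry of $w^r$. With (\ref{E:annuli}) we obtain
\begin{equation}\label{E:integrateout}
\int_X\min\{1,\dist(x,\tau)/r\}^2\dist(x,\tau)^{-\beta}g(\tau x)\,dx\lesssim r^{-\alpha}g(\tau).
\end{equation}
We have $\mu(U(\sigma))\lesssim r^d$, and $y\in U(\sigma)^n$ implies $r^{n\beta}g(\sigma)\gtrsim 1$. By Cauchy-Schwarz,
\[M_{k,n}F(\sigma)^2\lesssim r^{n\alpha}\,\theta_{k+1}^2\cdots\theta_p^2\int_{X^n}F(\sigma^{(k)}y)^2g(\sigma)\,dy.\]
Multiply by $w(\sigma)\asymp\prod_{i\geq 1}\dist(x_i,\sigma^{(i-1)})^{-\beta}$ and integrate over $x_p,x_{p-1},\dots$ in this order, using (\ref{E:integrateout}). If $k\geq 0$, then after $p-k$ steps the factor multiplying $F^2$ is
\[r^{(n-p+k)\alpha}w(\sigma^{(k)})g(\sigma^{(k)})\lesssim r^{(n-p+k)\alpha}w(\sigma^{(k)}y).\]
If $k=-1$, then after $p$ steps it is $r^{(n-p)\alpha}w^r(x_0y)$, and $\int w^r(x_0y)\,dx_0\lesssim r^{-\alpha}w(y)$.
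\end{proof}

\subsection{The homotopy}

We call a finite family $\cV$ of open sets \emph{transversal} if there are $A\geq 1$ and $r_0>0$ with the following property: For all $x\in X$ and $r\leq r_0$ the intersection of the sets $V\in\cV$ with $\dist(x,V)<r$ contains a ball $B(z,r/A)$ with $\varrho(x,z)\leq Ar$. Here the intersection of no sets is $X$. Transversal covers will be constructed in Proposition \ref{P:transversal}.

Let $\cV$ be a transversal cover, $r$ small and $Z$ an $r$-net. For $a\in Z$ choose a ball $B_a$ of radius $\asymp r$ at distance $\lesssim r$ from $a$ such that
\begin{equation}\label{E:Ba}
\dist(a,V)<2r\quad\text{implies}\quad B_a\subset V,\qquad V\in\cV.
\end{equation}
For $\cV=\{X\}$ we always take $B_a:=B(a,r/2)$. Let $\nu_a$ be the normalized restriction of $\mu$ to $B_a$, and put
\[\varphi_a(\sigma):=\frac{(2-\dist(a,\sigma)/r)_+}{\sum_{b\in Z}(2-\dist(b,\sigma)/r)_+},\qquad\nu_\sigma:=\sum_{a\in Z}\varphi_a(\sigma)\nu_a.\]
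The probability measure $\nu_\sigma$ serves as the barycenter of $\sigma$. The denominator is at least one and has a bounded number of nonzero terms, so
\begin{equation}\label{E:phiLip}
\sum_a|\varphi_a(\sigma y)-\varphi_a(\sigma)|\lesssim\min\{1,\dist(y,\sigma)/r\}.
\end{equation}
Starting from $\sS 1:=1$ and $\sT 1:=0$, and extending linearly over faces, we define
\[\sS\sigma:=\nu_\sigma\wedge\sS\partial\sigma,\qquad\sT\sigma:=\nu_\sigma\wedge(\sigma-\sT\partial\sigma),\qquad\sR\sigma:=\nu_{x_0}\wedge\dots\wedge\nu_{x_p}.\]
These chains are antisymmetric in $\sigma$. Since $\partial(\nu_\sigma\wedge c)=c-\nu_\sigma\wedge\partial c$, induction gives
\begin{equation}\label{E:homotopy}
\partial\sS=\sS\partial,\qquad\partial\sR=\sR\partial,\qquad\partial\sT\sigma+\sT\partial\sigma=\sigma-\sS\sigma.
\end{equation}
We identify oriented simplicial chains on $Z$ with the exterior algebra over $\RR^Z$ and write $\iota$ for the chain map induced by $a\mapsto\nu_a$. Then $\sS=\iota\sS^\flat$, where $\sS^\flat$ is defined like $\sS$ with $a$ in place of $\nu_a$. We set $\sS^\ast F(\sigma):=F(\sS\sigma)$, and similarly for $\sT$ and $\sR$. If $\sigma\in V^{p+1}$, then by (\ref{E:Ba}) these expressions involve only values of $F$ on tuples from $V$.

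\begin{proposition}\label{P:smoothing}
Let $\cV$ be a transversal cover. Uniformly in small $r$,
\[\|\sS^\ast F\|+\|\sR^\ast F\|\lesssim\|F\|\quad\text{and}\quad\|\sT^\ast F\|\lesssim r^{\alpha/2}\|F\|,\qquad F\in\cH^p(\cV).\]
For $F\in\cD^p(\cV)$ we have $\sT^\ast F\in\cD^{p-1}(\cV)$ and
\begin{equation}\label{E:parametrix}
F=\sS^\ast F+\delta\sT^\ast F+\sT^\ast\delta F,
\end{equation}
where $\sT^\ast F=0$ if $p=0$. The elementary cochains are dense in $\cH^p(\cV)$ and form a core for $\delta$.
\end{proposition}

\begin{proof}
Let $\sigma\in X^{p+1}$. Unfolding the recursion shows that $\sT\sigma$ is a signed sum of boundedly many terms which, after a reordering of $\sigma$, read
\[\nu_{\sigma^{(p)}}\wedge\dots\wedge\nu_{\sigma^{(k)}}\wedge\sigma^{(k)}=(\nu_{\sigma^{(p)}}-\nu_{\sigma^{(p-1)}})\wedge\dots\wedge(\nu_{\sigma^{(k+1)}}-\nu_{\sigma^{(k)}})\wedge\nu_{\sigma^{(k)}}\wedge\sigma^{(k)},\]
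with $0\leq k\leq p$. By (\ref{E:phiLip}) the value of a cochain $F$ on this term is bounded in modulus by a constant times $M_{k,p-k+1}F(\sigma)$. Lemma \ref{L:average} gives the bound for $\sT^\ast$. The same telescoping shows that the $\ell^1$-norm of the coefficients of $\sS^\flat\sigma$ satisfies
\begin{equation}\label{E:Sflat}
\|\sS^\flat\sigma\|_{\ell^1}\lesssim\sum_{\sigma'}\theta_1(\sigma')\cdots\theta_p(\sigma'),
\end{equation}
where $\sigma'$ runs through the reorderings of $\sigma$. So $\sS^\ast F$ is controlled by $M_{-1,p+1}F$. The same is true for $\sR^\ast F$, as one sees by subtracting from each $\nu_{x_i}$, $i\geq 1$, the measure of a nearest preceding entry. Identity (\ref{E:parametrix}) holds a.e.\ by (\ref{E:homotopy}), and it shows that $\delta\sT^\ast F$ is square integrable.

Column operations in the determinant $\det(f_k(x_i))$ show that elementary cochains are bounded by a multiple of $\prod_{i\geq 1}\dist(x_i,\sigma^{(i-1)})$. By Lemma \ref{L:weight} and (\ref{E:annuli}) they belong to $\cD^p(\cV)$. The cochain $\sR^\ast F$ is elementary. As $r\to 0$, it converges pointwise to $F$ if $F$ is continuous and compactly supported in the set of tuples in $N_p(\cV)$ with distinct entries. Such $F$ are dense, so the uniform bound gives $\sR^\ast F\to F$ weakly for all $F\in\cH^p(\cV)$. For $F\in\cD^p(\cV)$ also $\delta\sR^\ast F=\sR^\ast\delta F\to\delta F$ weakly. Weak and strong closures of a subspace agree.
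\end{proof}

\begin{remark}\label{R:dense}
By Lemma \ref{L:mult} the cochains $(1-\chi_t)F$ with elementary $F$ lie in $\cD_s^p$. By Proposition \ref{P:smoothing} for $\cV=\{X\}$ they are dense in $\cH_s^p$.
\end{remark}

\section{Covers and discrete spectrum}\label{S:covers}

\subsection{Hodge theory for a cover}

No topological assumption on $X$ is needed here.

\begin{theorem}\label{T:cover}
Let $\cV$ be a transversal cover and $p\geq 0$. Then $\LL_p^{\cV}$ has compact resolvent and satisfies the Weyl estimate (\ref{E:Weyl}). Its kernel is isomorphic to the $p$-th real cohomology of the nerve of $\cV$.
\end{theorem}

\begin{proof}
The condition $F\circ\iota=0$ defines a subspace of the form domain of codimension at most $(\#Z)^{p+1}\lesssim r^{-(p+1)d}$. On this subspace $\sS^\ast F=0$, and (\ref{E:parametrix}) gives
\[\langle F,F\rangle=\langle\sT^\ast F,\delta^\ast F\rangle+\langle\sT^\ast\delta F,F\rangle\lesssim r^{\alpha/2}\|F\|\,\mathbb{D}(F)^{1/2}.\]
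Hence $n(cr^{-\alpha})\lesssim r^{-(p+1)d}$ for some $c>0$. With Lemma \ref{L:lower} this proves (\ref{E:Weyl}).

Now fix a small $r$. Let $Z_V:=\{a\in Z:B_a\subset V\}$, and let $\mathcal{K}$ be the union of the full simplices on the sets $Z_V$. The map $F\mapsto F\circ\iota$ takes $\cD^\ast(\cV)$ to the simplicial cochains of $\mathcal{K}$. By (\ref{E:Ba}), (\ref{E:Sflat}) and (\ref{E:annuli}) the map $f\mapsto f\circ\sS^\flat$ goes in the opposite direction. Both commute with $\delta$. One composition is $\sS^\ast$, which is homotopic to the identity by (\ref{E:parametrix}). The other is dual to the augmentation preserving chain map
\[a_0\wedge\dots\wedge a_p\mapsto\int\sS^\flat\sigma\;\nu_{a_0}(dx_0)\cdots\nu_{a_p}(dx_p).\]
By (\ref{E:Ba}) this map, like the identity, takes a simplex $e$ into the full simplex on $\bigcap\{Z_V:e\subset Z_V\}$. This is an acyclic carrier, so the two are homotopic. Therefore $\cD^\ast(\cV)$ has the cohomology of $\mathcal{K}$, and thus that of the nerve of $\{Z_V\}_{V\in\cV}$. Again by (\ref{E:Ba}), some of the sets $Z_V$ have a common point if and only if the corresponding sets $V$ do.
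\end{proof}

\begin{proposition}\label{P:transversal}
Let $E_1,\dots,E_M$ be nonempty closed sets covering $X$ and let $\eta>0$. There is a transversal cover $\{V_1,\dots,V_M\}$ such that $V_m$ contains $E_m$ and lies in its $\eta$-neighborhood. For small $\eta$ both covers have the same nerve.
\end{proposition}

\begin{proof}
Suppose that a transversal family $V_1,\dots,V_{m-1}$ with constant $A$ has been found. Let $P_1,P_2,\dots$ be a periodic list of all nonempty intersections of its members, including $X$. Put $r_n:=10^{-n}\eta$, $W_1:=E_m$ and
\[W_{n+1}:=W_n\cup\bigcup\{B(e,r_n):e\in P_n,\ \dist(e,W_n)<r_n\},\qquad V_m:=\bigcup_nW_n.\]
The set $V_m$ is open because $P_n=X$ infinitely often. Step $n$ adds only points within $2r_n$ of $W_n$. So $V_m$ lies within $\eta$ of $E_m$ and within $r_n/4$ of $W_{n+1}$.

If $e\in P_n$ and $\dist(e,V_m)<r_n/2$, then there is some $e'\in P_n$ with
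\begin{equation}\label{E:eprime}
\varrho(e,e')\leq 2r_n\quad\text{and}\quad B(e',r_n)\subset V_m.
\end{equation}
Indeed, $\dist(e,W_{n+1})<r_n$. Either $\dist(e,W_n)<r_n$ and we take $e'=e$, or $e$ is within $r_n$ of a ball added in step $n$ and we take its center.

Let $r$ be small and $\dist(x,V_m)<r$. Let $P$ be the intersection of the $V_i$, $i<m$, with $\dist(x,V_i)<r$. It contains a point $e$ with $\varrho(x,e)\leq Ar$. By periodicity there is some $n$ with $P_n=P$ and $2(A+1)r\leq r_n\lesssim r$. Take $e'$ as in (\ref{E:eprime}). Transversality of the old family at $e'$ and scale $r_n/(2A)$ gives a ball of radius $r_n/(2A^2)$ in $P\cap B(e',r_n)\subset P\cap V_m$. So the enlarged family is transversal. The statement on nerves follows from compactness.
\end{proof}

\subsection{Star weights}

Let $j\asymp\varrho^{-\beta}$ be a symmetric Borel kernel. In \cite{HK} the weight of order $p$ is
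\begin{equation}\label{E:star}
\frac{1}{p+1}\sum_{k=0}^p\prod_{i\neq k}j(x_k,x_i).
\end{equation}
It is considered on a system $N_\ast$ of symmetric neighborhoods $N_p\subset X^{p+1}$ of the diagonals which is stable under deletion of entries, and $\delta$ is the closure of its restriction to elementary cochains. We write $\LL_p^{\star}$ for the resulting Laplacian.

\begin{theorem}\label{T:star}\mbox{}
\begin{enumerate}
\item[(i)] If $N_\ast=N_\ast(\cV)$ with a transversal cover $\cV$, then the conclusions of Theorem \ref{T:cover} hold for $\LL_0^\star$ and $\LL_1^\star$.
\item[(ii)] For any $N_\ast$ and any $p\geq 2$ the resolvent of $\LL_p^\star$ is not compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Every tree on at most three vertices is a star, so (\ref{E:star}) is comparable to $w$ for $p\leq 2$. The domains agree by Proposition \ref{P:smoothing}. This proves (i).

For (ii) let $\|\cdot\|_\star$ denote the norms defined by (\ref{E:star}). Choose a ball $B$ with $B^{p+2}\subset N_{p+1}$, and in it balls $U_0,\dots,U_p$ with centers $u_i$ and positive mutual distances. Fix Lipschitz functions $f_2,\dots,f_p$ such that on $\bigcup_kU_k$ we have $f_2=\mathbf{1}_{U_0}$ and $f_i=\mathbf{1}_{U_i}$ for $i\geq 3$. For small $r$ let
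\[f_i:=\min\{1,(2-\varrho(u_i,\cdot)/r)_+\},\quad i=0,1,\qquad G_r:=\Alt(f_0\otimes\dots\otimes f_p).\]
Then $\delta G_r$ is a fixed nonzero multiple of $\det(f_i(x_k)-f_i(x_0))_{0\leq i\leq p,\,1\leq k\leq p+1}$. Put $\Gamma f(x):=\int(f(y)-f(x))^2j(x,y)\,dy$. The functions $\Gamma f_i$, $i\geq 2$, are bounded. For $i=0,1$ we have $\int\Gamma f_i\,dx\lesssim r^{d-\alpha}$, and $\Gamma f_i\lesssim r^d$ outside $U_i$. By symmetry it suffices to use the star centered at $x_0$, and expanding the determinant gives
\begin{equation}\label{E:starupper}
\|\delta G_r\|_\star^2\lesssim\int_X\Gamma f_0\cdots\Gamma f_p\,dx\lesssim r^{2d-\alpha}.
\end{equation}

For $i=0,1$ let $m_i$ be the normalized restriction of $\mu$ to $B(u_i,r)$. Let $m_i'$ be that to a ball of radius $r$ whose center has distance between $3r$ and $Cr$ from $u_i$; such a ball exists by $d$-regularity. For $i\geq 2$ let $n_i$ be the normalized restriction of $\mu$ to $U_i$. Put
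\[z:=(n_3-n_2)\wedge\dots\wedge(n_p-n_2),\qquad c:=m_0\wedge m_0'\wedge m_1\wedge m_1'\wedge z,\]
with $z=1$ if $p=2$. The matrix of integrals of $1,f_0,\dots,f_p$ against the factors of $c$ is block diagonal with determinant $\pm1$. So $|\delta G_r(c)|$ is a positive constant. Since $\partial z=0$,
\[\partial c=(m_0'-m_0)\wedge m_1\wedge m_1'\wedge z+m_0\wedge m_0'\wedge(m_1'-m_1)\wedge z.\]
Each product measure occurring here has density $\lesssim r^{-3d}$, and on its support the weight (\ref{E:star}) is $\gtrsim r^{-\beta}$. If $H$ is in the domain of $\delta$ and $\delta H=\delta G_r$, then Jensen's inequality yields
\begin{equation}\label{E:starlower}
1\lesssim H(\partial c)^2\lesssim r^{\alpha-2d}\|H\|_\star^2.
\end{equation}
Let $H_r$ be the projection of $G_r$ onto $(\ker\delta)^\perp$, divided by its norm. Then $\delta^\ast H_r=0$, and $\|\delta H_r\|_\star\lesssim 1$ by (\ref{E:starupper}) and (\ref{E:starlower}). Moreover, $\delta H_r$ vanishes unless some entry lies in $B(u_0,2r)$, so $\delta H_r\to 0$ weakly as $r\to 0$. If the resolvent were compact, a subsequence of $H_r$ would converge to a unit vector in $\ker\delta\cap(\ker\delta)^\perp$, which is impossible.
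\end{proof}

\section{A Hodge theorem without scale}\label{S:Hodge}

In this section we assume that $X$ is \emph{linearly locally contractible}.

\begin{assumption}\label{A:LLC}
There are $A\geq 1$ and $R_0>0$ such that every ball $B(x,R)$ with $R\leq R_0$ is contractible within $B(x,AR)$.
\end{assumption}

\begin{theorem}\label{T:Hodge}
Let Assumption \ref{A:LLC} hold, and let $\alpha\in(0,2)$ and $P\geq 1$. There is some $s_0$ such that for all $s\geq s_0$ and $1\leq p\leq P$ the following statements are true.
\begin{enumerate}
\item[(i)] The operator $\LL_p^s$ has compact resolvent and satisfies the Weyl estimate (\ref{E:Weyl}).
\item[(ii)] Its kernel is isomorphic to the reduced cohomology $\widetilde{H}^{p-1}(X;\RR)$.
\end{enumerate}
\end{theorem}

The proof rests on the fact that, up to a small coboundary, the support of a cocycle can be pushed away from the diagonal. We first do this for one scale and then iterate. Section \ref{S:smoothing} is used with $\cV=\{X\}$.

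\subsection{One scale}

Let $\Rips(Y,\ell)$ be the simplicial complex of the finite subsets of $Y$ with diameter at most $\ell$.

\begin{lemma}\label{L:Rips}
For each $k\geq 0$ there is some $A_k$ with the following property. If $Z$ is an $r$-net and $r\leq\ell\leq R\leq 1/A_k$, then every reduced real $k$-cycle of $\Rips(Z\cap B(x,R),\ell)$ bounds in $\Rips(Z\cap B(x,A_kR),A_k\ell)$.
\end{lemma}

\begin{proof}
Using Assumption \ref{A:LLC} skeleton by skeleton, extend the inclusion of the vertices to a continuous map $u$ from the $k$-skeleton of the first complex to $X$, such that images of simplices have diameter $\lesssim\ell$. For a reduced cycle $z$ the singular cycle $u_\ast z$ bounds in a ball of radius $\lesssim R$ around $x$. Subdivide a bounding chain barycentrically until all its simplices have diameter at most $r$, and move all vertices by a fixed nearest point map $X\to Z$. This gives a chain in $\Rips(Z,3r)$. Its boundary $z'$ arises from $u_\ast z$ by the same two operations. The chain map $z\mapsto z'$ and the inclusion both take a simplex $e$ into the full simplex on $\{a\in Z:\dist(a,u(e))<r\}$, a set of diameter $\lesssim\ell$. By the acyclic carrier theorem $z-z'$ bounds in the second complex if $A_k$ is large.
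\end{proof}

\begin{lemma}\label{L:onescale}
For each $q\geq 1$ there are $\kappa,t_\ast\in(0,1)$ and $K\geq 1$ with the following property. Let $t\leq t_\ast$, and let $F$ be a $q$-cochain with $\|F\|<\infty$, $\delta F=0$ on $\{|\sigma|\leq Kt\}$ and $F=0$ on $\{|\sigma|\leq t/4\}$. Then there is a $(q-1)$-cochain $G$ such that
\[\delta G=F\ \text{ on }\{|\sigma|\leq t\},\qquad G=0\ \text{ on }\{|\sigma|\leq\kappa t\},\qquad\|G\|_{\leq t}\lesssim t^{\alpha/2}\|F\|_{\leq Kt}.\]
\end{lemma}

\begin{proof}
Let $Z$ be an $r$-net, where $r=\kappa t$ and $\kappa\leq 1/4$ will be fixed below. We define linear maps $\Phi$ and $H$ on the simplices $e$ of $\Rips(Z,2t)$ of dimension at most $q$, by induction on the dimension. For vertices let $\Phi a:=a$ and $Ha:=0$. Otherwise let $\Phi e$ be a chain with boundary $\Phi\partial e$ as provided by Lemma \ref{L:Rips}, with $\ell\asymp r$ and $R\asymp|e|+r$, and of minimal $\ell^1$-norm. Let
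\[He:=a_e\wedge(e-\Phi e-H\partial e),\]
where $a_e$ is a chosen vertex of $e$. Then $\partial\Phi=\Phi\partial$ and $\partial H+H\partial=1-\Phi$. There is a constant $A'$, \emph{independent of $\kappa$}, such that
\begin{itemize}
\item all vertices of $\Phi e$ and $He$ lie within $A'(|e|+r)$ of $e$,
\item all simplices of $\Phi e$ have diameter at most $A'r$.
\end{itemize}
Each filling takes place in a complex whose number of vertices is bounded in terms of $\kappa$. There are only finitely many such complexes up to isomorphism. Hence the $\ell^1$-norms of $\Phi e$ and $He$ are bounded by a constant that depends on $\kappa$ but not on $t$ or $e$.

Put $\mathsf{C}\sigma:=\sT\sigma+\iota H\sS^\flat\sigma$ for $|\sigma|\leq t$. This is defined, since the simplices of $\sS^\flat\sigma$ have diameter at most $t+4r\leq 2t$. By (\ref{E:homotopy}),
\begin{equation}\label{E:C}
\mathsf{C}\partial\sigma=\sigma-\iota\Phi\sS^\flat\sigma-\partial\mathsf{C}\sigma.
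\end{equation}
For some $A''\geq 1$ independent of $\kappa$, the chain $\mathsf{C}\sigma$ lives on tuples of diameter at most $A''(|\sigma|+r)$, and $\iota\Phi\sS^\flat\sigma$ lives on tuples of diameter at most $A''r$. Choose $\kappa:=1/(8A'')$ and $K:=2A''$. Set $G(\sigma):=F(\mathsf{C}\sigma)$ for $|\sigma|\leq t$ and $G:=0$ elsewhere. Then $F$ annihilates the last two terms in (\ref{E:C}), so $\delta G=F$ on $\{|\sigma|\leq t\}$. Also $G(\sigma)=0$ for $|\sigma|\leq r$.

The term $F(\sT\sigma)$ was estimated in Proposition \ref{P:smoothing}. By (\ref{E:Sflat}) the term $F(\iota H\sS^\flat\sigma)$ is controlled by $M_{-1,q+1}F$, evaluated at the reorderings of $\sigma$, with $A$ of order $1/\kappa$. Lemma \ref{L:average}, applied with $p=q-1$ to the restriction of $F$ to $\{|\sigma|\leq Kt\}$, completes the proof.
\end{proof}

\subsection{A sewing lemma}

\begin{proposition}\label{P:sewing}
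For each $q\geq 1$ there are $s_0$, $K'$ and $t'>0$ with the following property. If $s\geq s_0$, $t\leq t'$, $F\in\cH_s^q$ and $\delta F=0$ on $\{|\sigma|\leq K't\}$, then there is some $G\in\cD_s^{q-1}$ such that $\delta G=F$ on $\{|\sigma|\leq t\}$ and
\begin{equation}\label{E:sewing}
t^{-\alpha}\|G\|_s^2+\|\delta G\|_s^2\lesssim\|F\|_s^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa$, $K$, $t_\ast$ be valid in Lemma \ref{L:onescale} for both degrees $q$ and $q+1$.

\emph{Step 1.} Suppose that $F$ has one of these degrees, vanishes near the diagonal and satisfies $\|F\|<\infty$ and $\delta F=0$ on $\{|\sigma|\leq 2Kt\}$, where $2t\leq t_\ast$. Put $t_n:=2^{-n}t$, choose $m$ with $F=0$ on $\{|\sigma|\leq t_m\}$, and let $F_m:=F$. For $n=m-1,\dots,0$ apply Lemma \ref{L:onescale} to $F_{n+1}$ at scale $2t_n$, multiply the resulting cochain by $\chi_{t_n}$ and call the product $G_n$. Then $F_n:=F_{n+1}-\delta G_n$ vanishes on $\{|\sigma|\leq t_n\}$, so the procedure can be continued. The sum $G:=\sum_nG_n$ vanishes near the diagonal, and $\delta G=F-F_0$ equals $F$ on $\{|\sigma|\leq t\}$.

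Let $a_n:=\|F_{n+1}\|_{\leq 2Kt_n}$ for $n<m$, $a_n:=0$ otherwise, and $b_n:=\|F\|_{\leq 2Kt_n}$. Lemmas \ref{L:onescale} and \ref{L:mult} give
\[\|G_n\|\leq C_1t_n^{\alpha/2}a_n\quad\text{and}\quad\|\delta G_n\|\leq C_1a_n,\]
where $C_1$ does not depend on $s$. Therefore $a_n\leq b_n+C_1\sum_{l>n}a_l$, and by downward induction
\[\sum_{l\geq n}a_l\leq\sum_{l\geq n}(1+C_1)^{l-n}b_l.\]
Choose $s_0$ such that $2^{(s_0-\alpha)/2}>1+C_1$. Each $G_n$ is supported in $\{2\kappa t_n\leq|\sigma|\leq 2t_n\}$, and these sets have bounded overlap. For $s\geq s_0$ Young's convolution inequality and Cauchy-Schwarz now give
\begin{equation}\label{E:step1}
\|G\|_s^2\lesssim\sum_nt_n^{\alpha-s}a_n^2\lesssim\sum_nt_n^{\alpha-s}b_n^2\quad\text{and}\quad t^{-s}\|\delta G\|^2\lesssim\sum_nt_n^{-s}b_n^2.
\end{equation}
We have $\sum_nt_n^{-s}b_n^2\lesssim\|F\|_s^2$ and $\|\delta G\|_s^2\leq\|F\|_s^2+t^{-s}\|\delta G\|^2$. So (\ref{E:sewing}) holds.

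\emph{Step 2.} Let $K':=4K^2$ and $t':=t_\ast/(4K)$, and let $F$ be as in the statement. For small $\varepsilon$ put $B_\varepsilon:=\chi_\varepsilon\delta F-\delta(\chi_\varepsilon F)$. On $\{|\sigma|\leq K't\}$ this cochain equals $\delta((1-\chi_\varepsilon)F)$, so it is closed there. By Lemma \ref{L:mult} it vanishes on $\{|\sigma|\leq\varepsilon\}$, and $\|B_\varepsilon\|\lesssim\varepsilon^{-\alpha/2}\|F\|_{\leq 2\varepsilon}$. Step 1 at scale $2Kt$ gives a cochain $u_\varepsilon$, vanishing near the diagonal, with $\delta u_\varepsilon=B_\varepsilon$ on $\{|\sigma|\leq 2Kt\}$. In (\ref{E:step1}) only scales $t_n\gtrsim\varepsilon$ contribute, and so
\[\|u_\varepsilon\|_s^2\lesssim\varepsilon^{-s}\|F\|_{\leq 2\varepsilon}^2\lesssim\int_{|\sigma|\leq 2\varepsilon}F^2w\,|\sigma|^{-s}d\sigma\longrightarrow 0\quad\text{as $\varepsilon\to 0$.}\]
The cochains $(1-\chi_\varepsilon)F-u_\varepsilon$ converge to $F$ in $\cH_s^q$ and satisfy the hypotheses of Step 1 at scale $t$. The primitives obtained there are bounded in $\cD_s^{q-1}$, and any weak limit point has the required properties.
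\end{proof}

\subsection{Proof of Theorem \ref{T:Hodge}}

Choose $s_0$ so that Proposition \ref{P:sewing} applies for all $q\leq P+1$.

\begin{proof}[Proof of (i)]
Let $q\in\{p,p+1\}$ and let $t$ be small. We claim that the cocycles in $\cH_s^q$ have a subspace $\mathcal{Z}^q$ of codimension $\lesssim t^{-qd}$ such that
\begin{equation}\label{E:smallprimitive}
\text{each $F\in\mathcal{Z}^q$ equals $\delta H$ for some $H\in\cD_s^{q-1}$ with $\|H\|_s\lesssim t^{\alpha/2}\|F\|_s$.}
\end{equation}
Given a cocycle $F$, let $G$ minimize the left side of (\ref{E:sewing}) subject to $\delta G=F$ on $\{|\sigma|\leq t\}$. This minimizer depends linearly on $F$. The cocycle $F':=F-\delta G$ vanishes on $\{|\sigma|\leq t\}$, and $\|F'\|_s\lesssim\|F\|_s$.

Apply Section \ref{S:smoothing} with $r=t/10$. All points involved in $\sT\sigma$ lie within $t/4$ of $\sigma$. Hence $\sT^\ast F'(\sigma)=0$ if $|\sigma|\leq t/2$, and otherwise only tuples of diameter at most $2|\sigma|$ are involved. The bound for $\sT^\ast$ in terms of the operators $M_{k,n}$, applied to $|F'||\cdot|^{-s/2}$, gives $\|\sT^\ast F'\|_s\lesssim t^{\alpha/2}\|F'\|_s$.

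The cochain $F'\circ\iota$ is a $q$-cocycle of the full simplex on $Z$. It is determined by its values on the simplices through a fixed vertex. So the kernel $\mathcal{Z}^q$ of $F\mapsto F'\circ\iota$ has codimension at most $(\#Z)^q\lesssim t^{-qd}$. On this kernel (\ref{E:parametrix}) gives $F=\delta(G+\sT^\ast F')$, which proves (\ref{E:smallprimitive}).

Now let $F$ be in the form domain of $\LL_p^s$, and write $F=F_1+F_2$ with $F_1\in\ker\delta$ and $F_2\perp\ker\delta$. The conditions $F_1\in\mathcal{Z}^p$ and $\delta F\in\mathcal{Z}^{p+1}$ define a subspace of codimension $\lesssim t^{-(p+1)d}$. On it we write $F_1=\delta H_1$ and $\delta F=\delta H_2$ as in (\ref{E:smallprimitive}). Then $\langle F_1,F_1\rangle=\langle\delta^\ast F,H_1\rangle$, and $F_2$ is the orthogonal projection of $H_2$ onto $(\ker\delta)^\perp$. Consequently $\|F\|_s^2\lesssim t^\alpha\mathbb{D}(F)$. This gives the upper bound in (\ref{E:Weyl}), and Lemma \ref{L:lower} gives the lower bound.
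\end{proof}

\begin{proof}[Proof of (ii)]
For nonempty open $U\subset X$ let $\cD^k(U)$ be the space of cochains $F$ on $U^{k+1}$ such that $F$ and $\delta F$ are square integrable with respect to $w$. Let $\cD_\circ^\ast\subset\cD^\ast(X)$ be the subcomplex of cochains vanishing near the diagonal. It is also the subcomplex of all such cochains in $\cD_s^\ast$.

The inclusion $\cD_\circ^\ast\subset\cD_s^\ast$ induces an isomorphism in degree $p$. Surjectivity is immediate from Proposition \ref{P:sewing}. For injectivity let $F\in\cD_\circ^p$ and $F=\delta G$ with $G\in\cD_s^{p-1}$. If $p=1$, then $G=0$. Otherwise $G$ is closed near the diagonal, and Proposition \ref{P:sewing} gives $u\in\cD_s^{p-2}$ with $G-\delta u\in\cD_\circ^{p-1}$. This cochain is again a primitive of $F$.

It remains to compute the cohomology of $\cD_\circ^\ast$. Let $\nu$ be the normalized restriction of $\mu$ to $U$. Since $w(\sigma y)\geq w(\sigma)$, the cone operator $F\mapsto F(\nu\wedge\cdot)$ is bounded. As in the Poincar\'e lemmas of \cite{BSSS, HK}, the identity $\partial(\nu\wedge\sigma)=\sigma-\nu\wedge\partial\sigma$ shows that $\cD^\ast(U)$ has cohomology $\RR$, concentrated in degree zero. Therefore the sheaves $\mathcal{A}^\ast$ generated by the presheaves $U\mapsto\cD^\ast(U)$ resolve the constant sheaf.

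By Lemma \ref{L:mult} and (\ref{E:phiLip}), multiplication by $\varphi_a$ is an endomorphism of $\mathcal{A}^k$. It is supported in the closure of $B(a,2r)$, and $\sum_a\varphi_a=1$. As $r$ is arbitrary, the sheaves $\mathcal{A}^k$ are fine.

By compactness the map $\cD^k(X)\to\mathcal{A}^k(X)$ has kernel $\cD_\circ^k$. It is onto: If $r$ is small, a given section is represented on each ball $B(a,5r)$, $a\in Z$, by some $F_a\in\cD^k(B(a,5r))$. The multiplier $\chi_r\varphi_a$ lives on tuples from $B(a,4r)$, so Lemma \ref{L:mult} shows that $\sum_a\chi_r\varphi_aF_a$ lies in $\cD^k(X)$, and this is a preimage.

Thus $\cD^\ast(X)/\cD_\circ^\ast$ has cohomology $H^\ast(X;\RR)$. The long exact sequence gives $H^p(\cD_\circ^\ast)\cong\widetilde{H}^{p-1}(X;\RR)$. By (i) this space is isomorphic to $\ker\LL_p^s$.
\end{proof}

\section{Poisson regularity}\label{S:Poisson}

Assumption \ref{A:LLC} is not needed in this section. We now fix the scalar products given by
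\begin{equation}\label{E:exactweights}
\omega_p(\sigma):=\frac{w(\sigma)\,|\sigma|^{-s}}{(p+1)!}.
\end{equation}
The case $s=0$ stands for the complex of the cover $\{X\}$.

\begin{theorem}\label{T:Poisson}
For each $p\geq 1$ there is some $\alpha_0>0$, depending only on $p$, $d$ and $c_\mu$, such that the following holds for $\alpha\leq\alpha_0$. Let $F$ be in the domain of $\LL_p^s$, and suppose that either
\begin{enumerate}
\item[(i)] $s=0$ and $|\LL_p^0F|\leq M$ a.e., or
\item[(ii)] $s\geq(p+1)d+3$ and $|\LL_p^sF(\sigma)|\leq M|\sigma|$ a.e.
\end{enumerate}
Then $F$ has a version that is $\alpha$-H\"older continuous on $X^{p+1}$, with H\"older norm $\lesssim M+\|F\|_s$.
\end{theorem}

\begin{remark}
Cochains that are Lipschitz vanish on the diagonal, so they satisfy the bound in (ii). Since $\alpha_0$ does not depend on $s$, one can choose first $\alpha$ and then $s$ so that Theorems \ref{T:Hodge} and \ref{T:Poisson} both apply. Every class in $\widetilde{H}^{p-1}(X;\RR)$ then has a unique harmonic representative, and this representative is H\"older continuous.
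\end{remark}

\subsection{Bounded approximations}

We assume $\alpha\leq 1/4$. For $\kappa,\varepsilon\in(0,1]$ put
\[\tilde\varrho:=\varrho+\kappa\varepsilon,\qquad\tilde w:=w^{\kappa\varepsilon},\qquad D(\sigma):=\begin{cases}|\sigma|+\varepsilon&\text{if $s>0$,}\\ 2&\text{if $s=0$.}\end{cases}\]
Note that $\tilde\varrho$ satisfies the triangle inequality and that $\tilde\varrho\leq D(\sigma)\leq 2$ on the entries of $\sigma$. In all degrees $k\geq 0$ consider the weights $\tilde wD^{-s}/(k+1)!$, with norms $\|\cdot\|_\varepsilon$, adjoint $\delta_\varepsilon^\ast$ and Laplacian $L_\varepsilon$. Let
\[\gamma(\sigma,y):=\frac{\tilde w(\sigma y)}{\tilde w(\sigma)},\qquad\eta(\sigma,y):=\Big(\frac{D(\sigma)}{D(\sigma y)}\Big)^s\leq 1,\qquad a:=\gamma\eta.\]
Then $\delta_\varepsilon^\ast F(\tau)=\int F(y\tau)a(\tau,y)\,dy$. Since $(-1)^iF(y\sigma_i)=F(\sigma^{i\to y})$, we have
\begin{equation}\label{E:replace}
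\delta F(y\sigma)=F(\sigma)-\sum_iF(\sigma^{i\to y}).
\end{equation}
In degrees $p\geq 1$ it follows that
\begin{equation}\label{E:Bochner}
L_\varepsilon F(\sigma)=F(\sigma)\int a(\sigma,y)\,dy-\sum_{i=0}^p\int q_i(\sigma,y)F(\sigma^{i\to y})\,dy,
\end{equation}
where $q_i(\sigma,y):=a(\sigma,y)-a(\sigma_i,y)$. In particular, $L_\varepsilon$ is bounded on $L^\infty$.

Measuring distances by $\tilde\varrho$, let $R_i$ be the distance from $y$ to $x_i$, $t_i$ that from $y$ to $\sigma_i$, and $\ell_i$ that from $x_i$ to $\sigma_i$. Put $\ell(\sigma):=\min_i\ell_i$. In the next two lemmas $C$ denotes constants depending only on $p$, $d$, $c_\mu$, and $C_s$ denotes constants that may also depend on $s$. The following cancellation in $q_i$ is the reason for working with exactly the minimal spanning tree.

\begin{lemma}\label{L:second}
We have $|\log\gamma(\sigma,y)-\log\gamma(\sigma_i,y)|\leq C\min\{t_i,\ell_i\}/R_i$.
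\end{lemma}

\begin{proof}
For a tuple with $m$ entries let $N_u$ be the number of components of the graph that joins entries at $\tilde\varrho$-distance at most $u$. By Kruskal's algorithm a minimal spanning tree has $m-N_u$ edges of length at most $u$. Hence
\[\log\tilde w=\beta\int_0^2(m-N_u)\frac{du}{u}-\beta(m-1)\log 2.\]
With $\tau:=\sigma_i$ and $x:=x_i$ the difference to be estimated is $-\beta\int_0^2\Delta_u\,du/u$, where
\[\Delta_u:=N_u(\tau xy)-N_u(\tau x)-N_u(\tau y)+N_u(\tau),\qquad|\Delta_u|\leq C.\]
If $u<R_i/(p+1)$, then $x$ and $y$ lie in different components of the graph on $\tau xy$, and $\Delta_u=0$. Next let $z$ be an entry of $\tau$ nearest to $y$. Suppose that $u\geq t_i$ and that no distance between entries of $\tau x$ lies in $(u,u+t_i]$. Then $y$ is joined to $z$, and all other neighbors of $y$ are neighbors of $z$. Adding $y$ to $\tau$ or to $\tau x$ does not change $N_u$, so again $\Delta_u=0$. Thus $\Delta_u$ vanishes outside a subset of $[R_i/(p+1),2]$ of length at most $Ct_i$. Exchanging the roles of $x$ and $y$ gives the same with $\ell_i$ in place of $t_i$.
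\end{proof}

\subsection{A barrier}

\begin{lemma}\label{L:barrier}
Let $p\geq 1$ and $h:=\ell^\alpha D$. If $\alpha$ is small in terms of $p$, $d$, $c_\mu$, and if $s=0$ or $s\geq 3$, then for all $\sigma\in X^{p+1}$,
\begin{equation}\label{E:barrier}
\int a(\sigma,y)\,dy-\sum_i\int|q_i(\sigma,y)|\frac{h(\sigma^{i\to y})}{h(\sigma)}\,dy\geq\ell(\sigma)^{-\alpha}-C_sD(\sigma)^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma':=\sigma^{i\to y}$, $\ell:=\ell(\sigma)$ and $D:=D(\sigma)$. The sets $A_i:=\{y:R_i\leq\ell_i/4\}$ are disjoint. Since $\mu\{t_i\leq v\}\leq Cv^d$ and $\alpha\leq 1/4$,
\begin{equation}\label{E:uniform}
\int\min\{t_i/u,(u/t_i)^{3/4}\}\,t_i^{-\beta}dy\leq Cu^{-\alpha},\quad u>0.
\end{equation}

\emph{Step 1: the region $A_i$.} Here $t_i\geq 3\ell_i/4$ and $h(\sigma')/h(\sigma)\leq(1+R_i/\ell_i)^{1+\alpha}$. By Lemma \ref{L:weight}, $a(\sigma,y)\leq CR_i^{-\beta}$ and $a(\sigma_i,y)\leq C\ell_i^{-\beta}$. Therefore
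\[\int_{A_i}\Big(a(\sigma,y)-|q_i|\frac{h(\sigma')}{h(\sigma)}\Big)dy\geq-C\int_{A_i}\big(R_i^{1-\beta}\ell_i^{-1}+\ell_i^{-\beta}\big)dy\geq-C\ell^{-\alpha}.\]

\emph{Step 2: the term $q_i$ outside $A_i$.} We have
\begin{equation}\label{E:ellratio}
\ell(\sigma')/\ell\leq\max\{1,t_i/\ell_i\}.
\end{equation}
Indeed, either $\sigma_i$ contains a closest pair of $\sigma$, or $\ell=\ell_i$ and we use $\ell(\sigma')\leq t_i$. We split
\begin{equation}\label{E:split}
|q_i|\leq|\gamma(\sigma,y)-\gamma(\sigma_i,y)|\,\eta(\sigma,y)+\gamma(\sigma_i,y)\,|\eta(\sigma,y)-\eta(\sigma_i,y)|.
\end{equation}
Outside $A_i$ we have $R_i\geq\max\{\ell_i,t_i\}/5$. So Lemma \ref{L:second} gives
\[|\gamma(\sigma,y)-\gamma(\sigma_i,y)|\leq Ct_i^{-\beta}\min\{t_i/\ell_i,\ell_i/t_i\}.\]
Also $\eta(\sigma,y)D(\sigma')\leq D$. By (\ref{E:ellratio}) and (\ref{E:uniform}) the first term in (\ref{E:split}) contributes at most $C\ell^{-\alpha}$ to the $i$-th integral in (\ref{E:barrier}).

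The second term vanishes if $s=0$. For $s\geq 3$ we claim that
\begin{equation}\label{E:eta}
|\eta(\sigma,y)-\eta(\sigma_i,y)|\,D(\sigma')\leq C_s\min\{t_i,\ell_i\}(1+t_i/D)^{1-s}.
\end{equation}
Put $D_i:=D(\sigma_i)$. We have $t_i\leq D(\sigma')\leq D(\sigma y)\leq D+t_i$ and $D(\sigma')\leq D_i+t_i$. In particular, both values of $\eta$ are at most $C_s(1+t_i/D)^{-s}$.

Suppose first that $\ell_i\leq D/2$, so that $D_i\geq D/2$. Then both logarithms $\log\eta$ have modulus at most $2st_i/D$. Their difference is $s\log(D/D_i)-s\log(D(\sigma y)/D(\sigma'))$, which has modulus at most $2s\ell_i/D$. This gives (\ref{E:eta}). Suppose next that $\ell_i>D/2$. For $t_i\geq D$ the claim follows from the bound on the two values of $\eta$. For $t_i<D$ it follows from $1-\eta(\sigma,y)\leq st_i/D$ and $1-\eta(\sigma_i,y)\leq s\min\{1,t_i/D_i\}$, because $\min\{1,t_i/D_i\}(D_i+t_i)\leq 2t_i$.

Since $\min\{t_i,\ell_i\}\max\{1,t_i/\ell_i\}^\alpha\leq t_i$, estimates (\ref{E:ellratio}), (\ref{E:eta}) and (\ref{E:uniform}) show that the second term in (\ref{E:split}) contributes at most
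\[C_s\int t_i^{-\beta}(t_i/D)(1+t_i/D)^{1-s}dy\leq C_sD^{-\alpha}.\]

\emph{Step 3: the positive term.} So far we know that the left side of (\ref{E:barrier}) is at least
\[\int_{X\setminus\bigcup_kA_k}a(\sigma,y)\,dy-C_0\ell^{-\alpha}-C_sD^{-\alpha},\]
with $C_0$ independent of $s$ and $\alpha$. We may assume $\ell=\ell_0$. For $Q\geq 2$ and an integer $n$ consider the annuli
\[\{y:Q^m\ell\leq\tilde\varrho(x_0,y)<Q^{m+1}\ell\},\quad 0\leq m<n,\]
and suppose that $Q^n\ell\leq D/(2s+2)$. We fix $Q$, depending only on $d$ and $c_\mu$, such that the $m$-th annulus has measure at least $(Q^m\ell)^d$. This is possible because $\ell\geq\kappa\varepsilon$. On this annulus $\eta(\sigma,y)\geq 1/2$ and $\gamma(\sigma,y)\geq(Q^{m+1}\ell)^{-\beta}$. The set $A_0$ meets no annulus, and each other $A_k$ meets at most two. If $Q^{n\alpha}\leq 2$, the remaining annuli contribute at least
\[\tfrac14(n-2p)Q^{-d-1}\ell^{-\alpha}.\]
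Choose $n$ such that this is at least $(C_0+1)\ell^{-\alpha}$, and then require $Q^{n\alpha}\leq 2$. This proves (\ref{E:barrier}) when $Q^n\ell\leq D/(2s+2)$. Otherwise $\ell^{-\alpha}\leq C_sD^{-\alpha}$, and (\ref{E:barrier}) holds after enlarging $C_s$.
\end{proof}

From now on $\alpha$ is so small that Lemma \ref{L:barrier} holds in degrees $p$ and $p+1$, and $s$ is as in Theorem \ref{T:Poisson}. Put $|F|_m:=\esssup|F|D^{-m}$.

\begin{lemma}\label{L:apriori}
There is some $\kappa$ such that for all $\varepsilon\in(0,1]$, $\lambda>0$ and bounded $p$-cochains $F$, with $G:=(L_\varepsilon+\lambda)F$,
\begin{equation}\label{E:apriori}
|F|_{1+\alpha}+\max_i\esssup_{\sigma,y}\frac{|F(\sigma)-F(\sigma^{i\to y})|}{\tilde\varrho(x_i,y)^\alpha}\lesssim|G|_1+\|F\|_\varepsilon.
\end{equation}
The constant does not depend on $\varepsilon$ or $\lambda$.
\end{lemma}

\begin{proof}
Let $m:=\esssup|F|/h$, which is finite, and let $\Lambda$ be the constant $C_s$ in (\ref{E:barrier}). From (\ref{E:Bochner}), (\ref{E:barrier}) and $\ell^{-\alpha}h=D$ we get
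\[(mh-|F|)\Big(\int a\,dy+\Lambda D^{-\alpha}\Big)\geq mD-|G|-\Lambda D^{-\alpha}|F|\geq D\big(m-|G|_1-\Lambda|F|_{1+\alpha}\big).\]
The left side has essential infimum zero, and $D\geq\varepsilon$. So $m\lesssim E:=|G|_1+|F|_{1+\alpha}$. The same argument applies to $(L_\varepsilon+\lambda)\delta F=\delta G$, and $|\delta G|_1+|\delta F|_{1+\alpha}\lesssim E$ because $D(\sigma_i)\leq D(\sigma)$. Hence both $F$ and $\delta F$ are bounded by a constant times $E\ell^\alpha D$.

In (\ref{E:replace}) all tuples other than $\sigma$ and $\sigma^{i\to y}$ contain both $x_i$ and $y$. Therefore
\begin{equation}\label{E:Holder}
|F(\sigma)-F(\sigma^{i\to y})|\lesssim E\,\tilde\varrho(x_i,y)^\alpha D(\sigma y)\quad\text{a.e.},
\end{equation}
with a constant independent of $\kappa$. Replace the entries $x_i$ one after the other by points $y_i\in B(x_i,\kappa D(\sigma))$, and average over these points. We have $\tilde\varrho(x_i,y_i)\leq 2\kappa D(\sigma)$, and all tuples that occur have $D\leq 3D(\sigma)$. By (\ref{E:Holder}) and Cauchy-Schwarz,
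\[|F(\sigma)|\leq C'\kappa^\alpha E\,D(\sigma)^{1+\alpha}+C''D(\sigma)^{(s-(p+1)d)/2}\|F\|_\varepsilon,\]
where only $C''$ depends on $\kappa$. If $s>0$, the last exponent is at least $1+\alpha$; if $s=0$, then $D$ is constant. Choosing $\kappa$ with $C'\kappa^\alpha\leq 1/2$, we obtain $E\lesssim|G|_1+\|F\|_\varepsilon$. Together with (\ref{E:Holder}) this is (\ref{E:apriori}).
\end{proof}

\subsection{Proof of Theorem \ref{T:Poisson}}

Let $[F]_\alpha$ be the least constant such that $|F(\sigma)-F(\sigma^{i\to y})|\leq[F]_\alpha\varrho(x_i,y)^\alpha$ a.e.\ for all $i$. It is lower semicontinuous under weak convergence in $L^2(\mu^{p+1})$. If it is finite, averaging over products of small balls gives a H\"older continuous version of $F$. This version vanishes on the diagonal, so its H\"older norm is $\lesssim[F]_\alpha$.

Let $G\in\cH_s^p$ satisfy $|G|\leq M$ in case (i), or $|G|\leq M|\sigma|$ in case (ii). We claim that, uniformly in $\lambda>0$,
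\begin{equation}\label{E:resolvent}
[(\LL_p^s+\lambda)^{-1}G]_\alpha\lesssim M+\|(\LL_p^s+\lambda)^{-1}G\|_s.
\end{equation}

For fixed $\varepsilon$ the operator $L_\varepsilon+\lambda$ is invertible on bounded cochains if $\lambda$ is large. By (\ref{E:apriori}) and $\lambda\|F\|_\varepsilon\leq\|(L_\varepsilon+\lambda)F\|_\varepsilon$ it is bounded below in $L^\infty$, locally uniformly in $\lambda>0$. By the method of continuity it is invertible for all $\lambda>0$. So $F_\varepsilon:=(L_\varepsilon+\lambda)^{-1}G$ is bounded and satisfies (\ref{E:apriori}), with $|G|_1\leq M$.

As $\varepsilon\downarrow 0$, the approximating weights increase to (\ref{E:exactweights}), which is infinite in degree zero if $s>0$. They are uniformly bounded below. Suppose that $\|H_\varepsilon\|_\varepsilon$ is bounded and $H_\varepsilon\to H$ weakly in the unweighted $L^2$-space. Then $H\in\cH_s^\ast$ by monotone convergence, and
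\begin{equation}\label{E:pairing}
\langle H_\varepsilon,H'\rangle_\varepsilon\to\langle H,H'\rangle\quad\text{for all $H'\in\cH_s^\ast$.}
\end{equation}
This is clear if $H'$ lives on a set where (\ref{E:exactweights}) is bounded, and such $H'$ are dense.

By the spectral theorem and the orthogonality of the ranges of $\delta$ and $\delta_\varepsilon^\ast$, the cochains
\[F_\varepsilon,\qquad\delta F_\varepsilon,\qquad\delta_\varepsilon^\ast F_\varepsilon,\qquad\delta\delta_\varepsilon^\ast F_\varepsilon,\qquad\delta_\varepsilon^\ast\delta F_\varepsilon\]
have bounded norms $\|\cdot\|_\varepsilon$. Along a subsequence they converge weakly to cochains $F$, $\delta F$, $u$, $\delta u$, $z$ in $\cH_s^\ast$, and $\delta u+z+\lambda F=G$. For $H\in\cD_s^{p-1}$ we may pass to the limit in $\langle F_\varepsilon,\delta H\rangle_\varepsilon=\langle\delta_\varepsilon^\ast F_\varepsilon,H\rangle_\varepsilon$ by (\ref{E:pairing}). This gives $\delta^\ast F=u$, and similarly $\delta^\ast\delta F=z$. Hence $F=(\LL_p^s+\lambda)^{-1}G$, and no subsequence is needed.

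In particular, the convex functions $\lambda\mapsto\langle F_\varepsilon,G\rangle_\varepsilon$ converge pointwise to the differentiable function $\lambda\mapsto\langle F,G\rangle$. So their derivatives converge, which means $\|F_\varepsilon\|_\varepsilon^2\to\langle F,F\rangle$. Passing to the limit in (\ref{E:apriori}) proves (\ref{E:resolvent}).

Let $\Pi$ be the orthogonal projection onto $\ker\LL_p^s$. Multiplying (\ref{E:resolvent}) by $\lambda$ and letting $\lambda\to 0$ gives $[\Pi G]_\alpha\lesssim\|G\|_s$. By density this holds for all $G\in\cH_s^p$. Finally let $F$ be as in the theorem and $G:=\LL_p^sF$. Then $(\LL_p^s+\lambda)^{-1}G\to F-\Pi F$ in $\cH_s^p$ as $\lambda\to 0$, and (\ref{E:resolvent}) gives $[F-\Pi F]_\alpha\lesssim M+\|F\|_s$. Adding the estimate for $\Pi F$ completes the proof. \qed

\section{Some examples}\label{S:examples}

Metrics are rescaled to diameter one, and $s$ is large.

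\begin{examples}
Let $X$ be a closed Riemannian manifold of dimension $n$, with its distance raised to a power $\vartheta\in(0,1]$. Then $d=n/\vartheta$ and Assumption \ref{A:LLC} holds. For $p\geq 1$ the kernel of $\LL_{p+1}^s$ is the $p$-th de Rham cohomology. No scale has to be adapted to curvature or convexity radius.
\end{examples}

\begin{examples}
Let $X$ be the product of $n$ closed von Koch snowflake curves. It is bi-Lipschitz to a torus as in the preceding example, with $d=n\log 4/\log 3$, and it contains no nonconstant rectifiable curve. The operator $\LL_{p+1}^s$ has discrete spectrum, and for $p\geq 1$ its kernel has dimension $\binom{n}{p}$. For small $\alpha$ and the weights (\ref{E:exactweights}) this kernel consists of H\"older continuous cochains.
\end{examples}

\begin{examples}
Let $X$ be the quotient of the first Heisenberg group by a cocompact lattice, with the Carnot-Carath\'eodory metric. Then $d=4$. Small balls are contracted by dilations, so Theorems \ref{T:Hodge} and \ref{T:Poisson} apply.
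\end{examples}

\begin{examples}
The Sierpi\'nski carpet is $d$-regular with $d=\log 8/\log 3$, but it is not locally contractible. Its cover by the $8^m$ closed cells of level $m$ has the same nerve as the corresponding family of squares. Let $\cV$ be a transversal cover with this nerve, as in Proposition \ref{P:transversal}. By Theorem \ref{T:cover} all operators $\LL_p^{\cV}$ have discrete spectrum and satisfy (\ref{E:introWeyl}). The kernel has dimension one for $p=0$, dimension $(8^m-1)/7$ for $p=1$, and is trivial for $p\geq 2$.
\end{examples}

\end{document}
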